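\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A dimension-free quantum Birkhoff theorem]{A dimension-free quantum Birkhoff theorem and the largest distance to the factorizable maps}
\author{Claude}
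\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every unital quantum channel, in any dimension, is within cb-distance $2/(r+1)$ of a convex combination of channels with $r$ Kraus operators. Hence the asymptotic quantum Birkhoff conjecture becomes true once an arbitrarily slowly growing number of pure qubits is supplied, and we show that no bounded number suffices. When a maximally mixed ancilla is also allowed, we determine the worst-case error exactly for every $r$. In particular, the supremum of the distances from unital channels to the factorizable maps is $2-128/(9\pi^2)$. The same number is the supremum of the asymptotic Birkhoff defect over channels of full Kraus rank. The results extend to Markov maps for non-tracial states.
\end{abstract}

\section{Introduction}

Birkhoff's theorem on doubly stochastic matrices has no literal quantum counterpart: for $n\geq 3$ there are unital channels on $M_n=M_n(\C)$ which are not averages of automorphisms (cf.\ \cite{LS}). Smolin, Verstraete and Winter \cite{SVW} suggested that the theorem is recovered for large tensor powers, in the sense that the \emph{Birkhoff defect}
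\begin{equation}\label{eq:defect}
d_{\cb}\big(T^{\otimes k},\conv(\Aut(M_{n^k}))\big)
\end{equation}
tends to zero for every unital channel $T$. Mendl and Wolf \cite{MW} found examples supporting this \emph{asymptotic quantum Birkhoff conjecture}. Haagerup and Musat \cite{HM11} disproved it by showing that \eqref{eq:defect} is at least the distance from $T$ to the factorizable maps of Anantharaman-Delaroche \cite{AD}, and that this distance can be positive. Further lower bounds are given in \cite{YDX}.

In \cite{HM15}, Haagerup and Musat computed that distance to be $4/27$ for the Holevo--Werner channel $W_3^-$. They also proved that the Connes embedding problem is equivalent to the validity, for all factorizable $T$, of
\begin{equation}\label{eq:HM}
\lim_{d\to\infty} d_{\cb}\big(T\otimes S_d,\conv(\Aut(M_n\otimes M_d))\big)=0,
\end{equation}
where $S_d$ is the completely depolarizing channel. By the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}, this is false as well. See \cite{Mu} for a survey.

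These results leave open how far the two statements are from being true, and what should replace them. One might expect the obstruction to accumulate under tensor products, so that repairing $T^{\otimes k}$ takes a resource which grows with $k$. We show that it does not accumulate, and we compute the worst case.

Let $\cC_r(n)$ be the convex hull of the channels on $M_n$ with at most $r$ Kraus operators. Its members are obtained by applying a random unitary to the system together with $\log_2r$ qubits in a pure state. Thus $\cC_1(n)=\conv(\Aut(M_n))$, while $\cC_n(n)$ contains every channel, by Choi's description of the extreme points \cite{Ch}. In Section 2 we prove that every unital channel $T$ satisfies
\begin{equation}\label{eq:main1}
d_{\cb}\big(T,\cC_r(n)\big)\leq \frac{2}{r+1},
\end{equation}
whatever the dimension $n$. There is a version for arbitrary channels (Theorem \ref{thm:birkhoff}). It follows that \eqref{eq:HM} holds for all unital channels, uniformly in $n$, after cutting down by a minimal projection of $M_d$.

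In Sections 3 and 4 we allow, in addition, an ancilla in a tracial state. This leads to a set $\cF_r(n)$, which for $r=1$ is the set of factorizable maps. Our main result, Theorem \ref{thm:main}, states that
\begin{equation}\label{eq:main2}
\sup_{n,\,T}\ d_{\cb}\big(T,\cF_r(n)\big)=2(1-\alpha_r^2),
\end{equation}
where $T$ runs over the unital channels and $\alpha_r$ is the mean of $\sqrt t$ under the Marchenko--Pastur law of ratio $1/r$. For $r=1$ the value is
\[ 2-\frac{128}{9\pi^2}\approx 0.559, \]
and for large $r$ it is asymptotic to $1/(2r)$. The upper bound is approached with matrix ancillas whose size does not depend on $n$. The lower bound holds against all finite von Neumann algebras, embeddable or not.

Section 5 applies this to tensor powers. The distance from $T^{\otimes k}$ to $\cC_{r_k}(n^k)$ tends to zero for every unital $T$ if and only if $r_k\to\infty$. For the original defect \eqref{eq:defect}, the supremum of the upper limits is exactly $2-128/(9\pi^2)$ among channels of full Kraus rank, and exactly $1$ among all unital channels. In the last section we treat Markov maps for an arbitrary faithful state on $M_n$, and obtain the same optimal error for their approximation by thermal operations. We do not compute the limit of \eqref{eq:defect} for an individual channel, and for $r\geq2$ we determine the best bound in \eqref{eq:main1} only up to a constant factor.

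Several ideas come from earlier work. The case $r=1$ of \eqref{eq:main1} is a dual form of Haagerup's little Grothendieck inequality \cite{H85}, whose sharpness goes back to Haagerup and Itoh \cite{HI} (see also \cite{BRS}). Section 2 adapts to rectangular matrices the truncation and iteration argument of Haagerup and Pisier \cite{HP}, in the optimized form of \cite{HM07}. Rounding by the polar part of a Gaussian matrix, and the constant $8/(3\pi)$, occur in the work of Bandeira, Kennedy and Singer \cite{BKS} on quadratic optimization over unitary groups. The moment estimates of Section 3 follow Haagerup and Thorbj{\o}rnsen \cite{HT99}.

The closest result on channels that we know is due to Faist, Berta and Brand\~ao \cite{FBB}. It implies that $T^{\otimes k}$ can be implemented approximately with $o(k)$ pure qubits and a large bath. Their proof uses a one-shot erasure protocol, from which a bound of order $\log(1/\varepsilon)$ at error $\varepsilon$ can presumably also be extracted, still with a large bath. The new points here are that no bath is needed for unital channels, and that with a bath the optimal error is found exactly.

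We work in the Heisenberg picture. We write UCP$(n)$ for the unital completely positive maps on $M_n$, and UCPT$(n)$ for those which also preserve the trace. The usual and the normalized trace are $\Tr$ and $\tau_n$, so that $S_n(x)=\tau_n(x)1$. The adjoint of $T$ with respect to $\Tr$ is $T^*$, and $M_{p,q}$ is the space of $p\times q$ matrices. We write $\Psi\leq\Phi$ when $\Phi-\Psi$ is completely positive. A map $T$ has \emph{full Kraus rank} if $T\geq\eta S_n$ for some $\eta>0$; such maps form an open dense subset of UCPT$(n)$. For UCP$(n)$-maps $T,\Phi$ and $0\leq c\leq1$,
\begin{equation}\label{eq:dom}
\Phi\geq cT\quad\Longrightarrow\quad\|\Phi-T\|_{\cb}\leq\|\Phi-cT\|_{\cb}+(1-c)=2(1-c).
\end{equation}

\section{Approximation by mixtures of channels with few Kraus operators}

We first set up a rounding procedure which serves both this section and the next. With Section 6 in mind, we keep track of a block diagonal subalgebra $\cA=M_{n_1}\oplus\cdots\oplus M_{n_s}$ of $M_n$, where $n_1+\cdots+n_s=n$. Until then, only $\cA=M_n$ is needed.

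\begin{defi}
Let $r,d\geq1$ be integers. For $v\in M_n\otimes M_{rd,d}$ put
\[ \Phi_v(x)=(\id_n\otimes\tau_d)\big(v^*(x\otimes1_{rd})v\big),\qquad x\in M_n. \]
We denote by $\cC_{r,d}(\cA)$ the convex hull of the maps $\Phi_v$, where $v\in\cA\otimes M_{rd,d}$ is an isometry. We abbreviate $\cC_{r,d}(n)=\cC_{r,d}(M_n)$ and $\cC_r(n)=\cC_{r,1}(n)$.
\end{defi}

These are compact convex subsets of UCP$(n)$. The first lemma uses a device from the proof of \cite[Theorem 2.4]{HM15}.

\begin{lemma}\label{lem:contraction}
If $F$ is a random contraction in $\cA\otimes M_{rd,d}$, then $\E\,\Phi_F\leq\Phi$ for some $\Phi\in\cC_{r,d}(\cA)$.
\end{lemma}

\begin{proof}
The completely positive maps dominated by some member of $\cC_{r,d}(\cA)$ form a compact convex set, so we may assume that $F$ is deterministic. Working in each block, write $F=v|F|$ with $v$ an isometry in $\cA\otimes M_{rd,d}$. Then $v_\pm=v\big(|F|\pm i(1-|F|^2)^{1/2}\big)$ are isometries with average $F$, and
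\[ \tfrac12(\Phi_{v_+}+\Phi_{v_-})=\Phi_F+\Phi_{(v_+-v_-)/2}\geq\Phi_F. \qedhere \]
\end{proof}

Let $g_1,g_2,\dots$ be independent $rd\times d$ matrices whose entries are independent centered complex Gaussians of variance $1/(rd)$. Thus $\E\,\tau_d(g_i^*g_j)=\delta_{ij}$. For $a=(a_1,\dots,a_m)\in M_n^m$ and $\Lambda\geq1$ set
\[ T_a(x)=\sum_i a_i^*xa_i,\qquad G_a=\sum_ia_i\otimes g_i, \]
\[ \tn{a}_\Lambda=\max\Big\{\Big\|\sum_ia_i^*a_i\Big\|,\ \Lambda^{-1}\Big\|\sum_ia_ia_i^*\Big\|\Big\}^{1/2}. \]
The last expression is a norm. For a square integrable random $F\in M_n\otimes M_{rd,d}$, define $c(F)\in M_n^m$ by
\[ c_i(F)=\E\,(\id_n\otimes\tau_d)\big((1\otimes g_i^*)F\big),\qquad1\leq i\leq m. \]
Then $c(G_a)=a$ and $\E\,\Phi_{G_a}=T_a$. If $F$ takes values in $\cA\otimes M_{rd,d}$, then $c(F)\in\cA^m$.

\begin{lemma}\label{lem:bessel}
We have $T_{c(F)}\leq\E\,\Phi_F$. Consequently,
\[ \tn{c(F)}_\Lambda^2\leq\max\big\{\|\E(\id_n\otimes\tau_d)(F^*F)\|,\ \Lambda^{-1}\|\E(\id_n\otimes d^{-1}\Tr)(FF^*)\|\big\}. \]
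\end{lemma}

\begin{proof}
Put $a=c(F)$ and $F'=F-G_a$, so that $c(F')=0$. For $x\in M_n$,
\[ \E(\id_n\otimes\tau_d)\big(G_a^*(x\otimes1)F'\big)=\sum_ia_i^*x\,c_i(F')=0. \]
Hence $\E\,\Phi_F=T_a+\E\,\Phi_{F'}\geq T_a$. Now evaluate this inequality and its adjoint at $1$, noting that $\Phi_F^*(1)=(\id_n\otimes d^{-1}\Tr)(FF^*)$.
\end{proof}

\begin{lemma}\label{lem:iteration}
Let $C>0$ and $0<\delta<1$. Suppose that for every $a\in\cA^m$ with $\tn a_\Lambda\leq1$ there is a random $F\in\cA\otimes M_{rd,d}$ such that $\|F\|\leq C$ and $\tn{a-c(F)}_\Lambda\leq\delta$. Then for every such $a$ there is $\Phi\in\cC_{r,d}(\cA)$ with
\[ \Phi\geq\Big(\frac{1-\delta}{C}\Big)^2\,T_a. \]
\end{lemma}

\begin{proof}
Put $a^{(0)}=a$. Given $a^{(j)}$, choose $F_j$ for it as in the hypothesis, and put $a^{(j+1)}=\delta^{-1}(a^{(j)}-c(F_j))$. Then $F=\sum_{j\geq0}\delta^jF_j$ satisfies $\|F\|\leq C/(1-\delta)$ and $c(F)=a$. Apply Lemmas \ref{lem:bessel} and \ref{lem:contraction} to the contraction $(1-\delta)F/C$.
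\end{proof}

\begin{prop}\label{prop:explicit}
If $a\in\cA^m$ and $\tn a_\Lambda\leq1$, then there is $\Phi\in\cC_{r,1}(\cA)$ such that $\Phi\geq\frac{r}{r+\Lambda}\,T_a$.
\end{prop}

\begin{proof}
Take $d=1$, so that the $g_i$ are vectors in $\C^r$ and
\[ \E\big[(g_i^*g_j)(g_k^*g_l)\big]=\delta_{ij}\delta_{kl}+r^{-1}\delta_{il}\delta_{jk}. \]
Put $G=G_a$ and $\beta=(1+\Lambda/r)^{1/2}$. Then
\begin{align*}
\E\,(G^*G)^2&=\Big(\sum_ia_i^*a_i\Big)^2+\frac1r\sum_{i,j}a_i^*a_ja_j^*a_i\leq\beta^2\,1,\\
\E\,(\id_n\otimes\Tr)\big((GG^*)^2\big)&=\sum_{i,j}a_ia_j^*a_ja_i^*+\frac1r\Big(\sum_ia_ia_i^*\Big)^2\leq\Lambda\beta^2\,1.
\end{align*}
Let $C=\beta/2$, let $F=G\min\{1,C|G|^{-1}\}$, and let $\Delta=G-F$. Then $\|F\|\leq C$. Since $(t-C)_+\leq t^2/(4C)$ for $t\geq0$,
\[ \Delta^*\Delta=(|G|-C)_+^2\leq\frac{(G^*G)^2}{4\beta^2},\qquad\Delta\Delta^*=(|G^*|-C)_+^2\leq\frac{(GG^*)^2}{4\beta^2}. \]
By Lemma \ref{lem:bessel}, $\tn{a-c(F)}_\Lambda=\tn{c(\Delta)}_\Lambda\leq1/2$. So Lemma \ref{lem:iteration} applies with $\delta=1/2$, and it gives the constant $\beta^{-2}=r/(r+\Lambda)$.
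\end{proof}

Applying this to the Kraus operators of a channel, and using \eqref{eq:dom}, we obtain the main result of this section.

\begin{theorem}\label{thm:birkhoff}
Let $T$ be a UCP$(n)$-map, let $\Lambda=\|T^*(1)\|$, and let $r\geq1$. There is $\Phi\in\cC_r(n)$ such that
\[ \Phi\geq\frac{r}{r+\Lambda}\,T,\qquad\|T-\Phi\|_{\cb}\leq\frac{2\Lambda}{r+\Lambda}. \]
In particular, $d_{\cb}(T,\cC_r(n))\leq2/(r+1)$ for every UCPT$(n)$-map $T$.
\end{theorem}

The following consequence should be compared with \eqref{eq:HM}.

\begin{cor}
Let $T$ be a UCPT$(n)$-map and let $e=1_n\otimes e_{11}\in M_n\otimes M_r$. There is $\Psi\in\conv(\Aut(M_n\otimes M_r))$ such that the map $y\mapsto e\,(T\otimes S_r-\Psi)(y)\,e$ has cb-norm at most $2/(r+1)$.
\end{cor}

\begin{proof}
Write the map in Theorem \ref{thm:birkhoff} as a convex combination $\Phi=\sum_j\lambda_j\Phi_{v_j}$, and choose unitaries $u_j\in M_r(M_n)$ with first column $v_j$. Since $S_r\in\conv(\Aut(M_r))$, the map $\Psi(y)=\sum_j\lambda_ju_j^*(\id_n\otimes S_r)(y)u_j$ is an average of automorphisms. Moreover,
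\[ e\,(T\otimes S_r-\Psi)(y)\,e=(T-\Phi)\big((\id_n\otimes\tau_r)(y)\big)\otimes e_{11}. \qedhere \]
\end{proof}

\section{A maximally mixed ancilla and the Marchenko--Pastur law}

Let $\mu_r$ be the probability measure with density
\[ \frac{r}{2\pi t}\sqrt{(t_+-t)(t-t_-)}\quad\text{on }[t_-,t_+]\subseteq[0,4],\qquad t_\pm=(1\pm r^{-1/2})^2. \]
Its moments $\nu_p=\int t^p\,d\mu_r$ begin with $\nu_1=1$ and $\nu_2=1+1/r$. Define
\[ \alpha_r=\int\sqrt t\ d\mu_r(t). \]
Direct integration gives $\alpha_1=8/(3\pi)$, and H\"older's inequality gives $\alpha_r^2\geq1/\nu_2\geq1/2$. The number $1-\alpha_r^2$ is the variance of $\sqrt t$, while the variance of $t$ is $1/r$. Comparing $|t-s|$ with $|\sqrt t-\sqrt s|$ on $[t_-,t_+]$, we get
\begin{equation}\label{eq:alpha}
\frac1{4(\sqrt r+1)^2}\leq1-\alpha_r^2\leq\frac1{4(\sqrt r-1)^2},
\end{equation}
where the second inequality is of interest for $r\geq2$.

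We recall Wick's formula with its genus expansion (see \cite[Section 1]{HT99} or \cite{MS}). Let $\pi$ run over the $p!$ pairings of $\{1,\dots,2p\}$ which join odd positions to even ones. Write $\mathbf i\sim\pi$ if the multi-index $\mathbf i=(i_1,\dots,i_{2p})$ is constant on each pair. Then
\begin{equation}\label{eq:wick}
\E\,\tau_d\big(g_{i_1}^*g_{i_2}\cdots g_{i_{2p-1}}^*g_{i_{2p}}\big)=\sum_{\pi:\ \mathbf i\sim\pi}w(\pi).
\end{equation}
The weights $w(\pi)$ of the non-crossing pairings do not depend on $d$ and add up to $\nu_p$. All other weights satisfy $0\leq w(\pi)\leq d^{-2}$.

\begin{lemma}\label{lem:moments}
Suppose that $\sum_ia_i^*a_i=\sum_ia_ia_i^*=1$, and let $G=G_a$ and $p\geq1$. Each of the following numbers is at most $p!/d^2$:
\begin{enumerate}
\item $\|\E(\id_n\otimes\tau_d)((G^*G)^p)-\nu_p1\|$,
\item $\|\E(\id_n\otimes d^{-1}\Tr)((GG^*)^p)-\nu_p1\|$,
\item $\tn{c(G(G^*G)^{p-1})-\nu_pa}_1$.
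\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:wick}, the expectation in (1) is $\sum_\pi w(\pi)A_\pi$, and the $i$th coefficient of $G(G^*G)^{p-1}$ is $\sum_\pi w(\pi)A_{\pi,i}$, where
\[ A_\pi=\sum_{\mathbf i\sim\pi}a_{i_1}^*a_{i_2}\cdots a_{i_{2p-1}}^*a_{i_{2p}},\qquad A_{\pi,i}=\sum_{\mathbf i\sim\pi,\ i_1=i}a_{i_2}a_{i_3}^*\cdots a_{i_{2p}}. \]
If $\pi$ is non-crossing, we can sum out adjacent pairs one at a time, leaving the pair containing $1$ to the end. Each step produces the identity. Hence $A_{\pi,i}=a_i$ and $A_\pi=1$.

It remains to show that $\|A_\pi\|\leq1$ and $\tn{(A_{\pi,i})_i}_1\leq1$ for all $\pi$. Let $(\delta_i)$ be the standard basis of $\C^m$. The columns $\sum_ib_i\otimes\delta_i$ and the rows $\sum_ib_i\otimes\delta_i^*$ are contractions, both for $b_i=a_i$ and for $b_i=a_i^*$. Attach a copy of $\C^m$ to each pair of $\pi$, and read the word from right to left. At the first letter of a pair apply the column, which creates that copy. At the second letter apply the row, which removes it. In both cases act as the identity on the other copies. This writes $A_\pi$ as a product of contractions.

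In $A_{\pi,i}$ one letter has no partner. Using the column for that letter, we obtain $\sum_iA_{\pi,i}\otimes\delta_i$ as a product of contractions. Using the row, with the corresponding copy present from the start, we obtain $\sum_iA_{\pi,i}\otimes\delta_i^*$. This proves (1) and (3).

For (2), move the last Gaussian factor to the front of the trace. Then \eqref{eq:wick} applies, and we argue as in (1) with $a_i$ and $a_i^*$ interchanged. A cyclic rotation does not affect whether a pairing is non-crossing.
\end{proof}

\begin{lemma}\label{lem:complete}
Every $a\in\cA^m$ with $\tn a_1\leq1$ extends to a longer tuple in $\cA$ which satisfies $\sum_ia_i^*a_i=\sum_ia_ia_i^*=1$.
\end{lemma}

\begin{proof}
We may treat each block separately, so let $\cA=M_n$. The positive matrices $h_1=1-\sum_ia_i^*a_i$ and $h_2=1-\sum_ia_ia_i^*$ have the same trace. If it is not zero, adjoin the matrices $\Tr(h_1)^{-1/2}h_2^{1/2}e_{jl}h_1^{1/2}$, $1\leq j,l\leq n$. This adds to $T_a$ the map
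\begin{equation}\label{eq:complete}
x\mapsto\frac{\Tr(h_2x)}{\Tr(h_1)}\,h_1,
\end{equation}
which sends $1$ to $h_1$, and whose adjoint sends $1$ to $h_2$.
\end{proof}

\begin{prop}\label{prop:polar}
For $r\geq1$ and $0<\varepsilon<1/2$ there is $d_0=d_0(r,\varepsilon)$ with the following property. For all $d\geq d_0$, all $n,m,\cA$, and all $a\in\cA^m$ with $\tn a_1\leq1$, there is $\Phi\in\cC_{r,d}(\cA)$ such that $\Phi\geq(\alpha_r^2-\varepsilon)T_a$.
\end{prop}

\begin{proof}
Put $\kappa=\varepsilon/10$. We claim that for $d$ large, depending only on $r$ and $\kappa$, there is a random contraction $F\in\cA\otimes M_{rd,d}$ with
\begin{equation}\label{eq:claim}
\tn{c(F)-\alpha_ra}_1\leq5\kappa.
\end{equation}
Granting this, we apply Lemma \ref{lem:iteration} to $F/\alpha_r$, with $C=1/\alpha_r$ and $\delta=5\kappa/\alpha_r$. The resulting constant is $(\alpha_r-5\kappa)^2\geq\alpha_r^2-\varepsilon$, as required.

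Deleting entries of a tuple does not increase its norm. By Lemma \ref{lem:complete}, it therefore suffices to prove \eqref{eq:claim} when $\sum_ia_i^*a_i=\sum_ia_ia_i^*=1$. Let
\[ f(t)=\min\{\kappa^{-1},t^{-1/2}\},\qquad G=G_a,\qquad F=Gf(G^*G). \]
Then $F$ is a contraction, and $|tf(t)-\sqrt t|\leq\kappa$ for $t\geq0$. Choose a real polynomial $q$ with $|f-q|\leq\kappa$ on $[0,6]$. Then choose an integer $L$ so large that $(4/5)^L\leq\kappa^2$ and $(f-q)^2\leq(t/5)^L$ on $[6,\infty)$. The polynomial $\chi(t)=t(\kappa^2+(t/5)^L)$ has no constant term and satisfies
\[ t(f(t)-q(t))^2\leq\chi(t)\quad(t\geq0),\qquad\int\chi\,d\mu_r\leq2\kappa^2. \]
Hence $\Delta=F-Gq(G^*G)$ satisfies $\Delta^*\Delta\leq\chi(G^*G)$ and $\Delta\Delta^*\leq\chi(GG^*)$. By Lemma \ref{lem:bessel} and parts (1) and (2) of Lemma \ref{lem:moments}, for $d$ large,
\[ \tn{c(\Delta)}_1\leq\sqrt3\,\kappa. \]
By part (3) of that lemma, for $d$ large,
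\[ \tn{c(Gq(G^*G))-\lambda a}_1\leq\kappa,\qquad\text{where }\lambda=\int tq(t)\,d\mu_r(t). \]
Finally, $|\lambda-\alpha_r|\leq2\kappa$. These three estimates give \eqref{eq:claim}. The required size of $d$ depends only on $q$, $\chi$ and $\kappa$.
\end{proof}

The ancilla can be moved into the system, as in \cite[Proposition 3.4]{HM15}.

\begin{lemma}\label{lem:absorb}
If $\Phi\in\cC_{r,d}(n)$, then $\Phi\otimes S_d\in\cC_r(nd)$.
\end{lemma}

\begin{proof}
We may assume that $\Phi=\Phi_v$ for an isometry $v$. Regard $v$ as an element of $M_{nd}\otimes M_{r,1}$, and let $\Psi(y)=v^*(y\otimes1_r)v$ for $y\in M_{nd}$. Then $\Psi\in\cC_r(nd)$ and
\[ \Phi\otimes S_d=(\id_n\otimes S_d)\circ\Psi\circ(\id_n\otimes S_d). \]
Since $\id_n\otimes S_d$ is an average of automorphisms, the right-hand side is in $\cC_r(nd)$.
\end{proof}

\section{Channels at maximal distance from the factorizable maps}

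We now show that no ancilla, finite dimensional or not, improves on the constant $\alpha_r^2$.

\begin{defi}
Let $\cF_r(n)$ be the set of maps of the form
\[ x\mapsto(\id_n\otimes\tau_N)\big(v^*(x\otimes1)v\big),\qquad x\in M_n, \]
where $N$ is a von Neumann algebra with a normal faithful tracial state $\tau_N$, and $v\in M_n\otimes M_{r,1}(N)$ is an isometry.
\end{defi}

Taking direct sums of ancillas shows that $\cF_r(n)$ is convex, so it contains $\cC_{r,d}(n)$ for every $d$. An isometry in $M_n\otimes N$ is unitary. Hence $\cF_1(n)$ is the set of factorizable maps, by \cite[Theorem 2.2]{HM11}.

The key estimate is an inequality in free probability. Let $z_1,\dots,z_m$ be free circular elements of variance one in a tracial von Neumann algebra $(M,\tau_M)$. We use the following standard fact (see \cite{V95}, \cite{HRS}, \cite{MS}). Suppose that $Y=\sum_js_j\otimes b_j$, where the $s_j\in M$ are free standard semicircular elements and the $b_j$ are self-adjoint elements of a unital $C^*$-algebra. Then for $t>0$ the element $\mathcal G=(\tau_M\otimes\id)((it-Y)^{-1})$ satisfies
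\begin{equation}\label{eq:dyson}
\mathcal G^{-1}=it-\sum_jb_j\mathcal Gb_j.
\end{equation}

\begin{prop}\label{prop:free}
Let $v_1,\dots,v_m\in M_{r,1}(N)$ and $X=\sum_iz_i\otimes v_i$. Then
\[ (\tau_M\otimes\tau_N)(|X|)\leq\alpha_r\Big(\sum_i\tau_N(v_i^*v_i)\Big)^{1/2}. \]
\end{prop}

\begin{proof}
We may assume that $\sum_i\tau_N(v_i^*v_i)=1$. Fix $t>0$ and define positive invertible elements $A\in N$ and $B\in M_r(N)$ by
\[ A=(\tau_M\otimes\id)\big(t(t^2+X^*X)^{-1}\big),\qquad B=(\tau_M\otimes\id)\big(t(t^2+XX^*)^{-1}\big). \]
Apply \eqref{eq:dyson} to $Y=\left(\begin{smallmatrix}0&X^*\\X&0\end{smallmatrix}\right)$, after writing each $z_i$ in terms of two semicircular elements. The odd moments of $Y$ vanish, so $\mathcal G=-i(A\oplus B)$, and \eqref{eq:dyson} becomes
\begin{equation}\label{eq:AB}
A^{-1}=t+\sum_iv_i^*Bv_i,\qquad B^{-1}=t+\sum_iv_iAv_i^*.
\end{equation}
Put $w_i=B^{1/2}v_iA^{1/2}$. By \eqref{eq:AB},
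\[ P:=\sum_iw_i^*w_i=1-tA,\qquad Q:=\sum_iw_iw_i^*=1-tB. \]
The spectra of $P$ and $Q$ lie in $[0,1)$. Set
\[ \theta=\theta(t)=\tau_N(P)=(\tau_M\otimes\tau_N)\big(X^*X(t^2+X^*X)^{-1}\big)\in(0,1). \]
Then $(\tau_r\otimes\tau_N)(Q)=\theta/r$.

Right multiplication by $P$ and left multiplication by $Q$ are commuting self-adjoint operators on the direct sum of $m$ copies of $L^2(M_{r,1}(N))$. Let $\rho$ be their joint spectral measure at the vector $(w_i)$, so that
\[ \int f(p)g(q)\,d\rho(p,q)=\sum_i\tau_N\big(w_i^*g(Q)w_if(P)\big). \]
The total mass of $\rho$ is $\theta$. Since $v_i=B^{-1/2}w_iA^{-1/2}$, our normalization reads
\begin{equation}\label{eq:norm}
1=t^2\int\frac{d\rho(p,q)}{(1-p)(1-q)}.
\end{equation}
The function $\phi(s)=-s\log(1-s)=\sum_{j\geq1}s^{j+1}/j$ is convex on $[0,1)$. Two applications of Jensen's inequality give
\begin{align*}
\log\Big(\frac1\theta\int\frac{d\rho}{(1-p)(1-q)}\Big)&\geq-\frac1\theta\int\big(\log(1-p)+\log(1-q)\big)\,d\rho\\
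&=\frac1\theta\Big(\tau_N(\phi(P))+r\,(\tau_r\otimes\tau_N)(\phi(Q))\Big)\\
&\geq\frac1\theta\big(\phi(\theta)+r\phi(\theta/r)\big)\\
&=-\log\big((1-\theta)(1-\theta/r)\big).
\end{align*}
Together with \eqref{eq:norm}, this yields
\begin{equation}\label{eq:theta}
\frac{\theta}{(1-\theta)(1-\theta/r)}\leq\frac1{t^2}.
\end{equation}

Consider the special case $N=\C$, $m=r$, $v_i=r^{-1/2}\delta_i$. Then $X^*X=r^{-1}\sum_iz_i^*z_i$ has distribution $\mu_r$. Moreover, $A$ and $B$ are scalars by \eqref{eq:AB}, so equality holds in \eqref{eq:theta}. The left-hand side of \eqref{eq:theta} is strictly increasing in $\theta$. Therefore, in the general case,
\[ \theta(t)\leq\int\frac{s}{t^2+s}\,d\mu_r(s),\qquad t>0. \]
Integrate over $t$ and use $\frac2\pi\int_0^\infty\frac{s}{t^2+s}\,dt=\sqrt s$.
\end{proof}

Next we describe the functional that detects distance. Let $K\subseteq M_n$ be a subspace, and let $P_K$ be the orthogonal projection onto $K$ in $L^2(M_n,\tau_n)$. Let $\xi=n^{-1/2}\sum_j\delta_j\otimes\delta_j$, and let $p_K\in M_n\otimes M_n$ be the projection onto $(K\otimes1)\xi$. For a linear map $\Psi$ on $M_n$ put
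\[ \omega_K(\Psi)=\langle(\Psi\otimes\id_n)(p_K)\xi,\xi\rangle. \]
This functional is nonnegative on completely positive maps, and it takes the value $\tau_n(b^*P_K(b'))$ on the map $x\mapsto b^*xb'$. Testing on the symmetry $2p_K-1$ shows that
\begin{equation}\label{eq:test}
\|T-\Phi\|_{\cb}\geq2\big(\omega_K(T)-\omega_K(\Phi)\big)
\end{equation}
for unital maps $T$ and $\Phi$ that are completely positive.

\begin{prop}\label{prop:example}
For $r\geq1$ and $\varepsilon>0$ there are an integer $n$ and a UCPT$(n)$-map $T$ of full Kraus rank such that
\[ d_{\cb}(T,\cF_r(n))\geq2(1-\alpha_r^2)-\varepsilon. \]
\end{prop}

\begin{proof}
Let $\kappa=\varepsilon/14$, and fix $m$ with $m/(\sqrt m+2)^2\geq1-\kappa$. For each $n$ take independent $n\times n$ complex Gaussian matrices $y_1,\dots,y_m$ with entries of variance $1/n$. Almost surely, the normalized trace and the norm of every $*$-polynomial in the $y_i$ converge to those of the same polynomial in the $z_i$ (see \cite{V91}, \cite{HT05}). In particular,
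\[ \Big\|\sum_iy_i^*y_i\Big\|\to(\sqrt m+1)^2,\qquad\Big\|\sum_iy_iy_i^*\Big\|\to(\sqrt m+1)^2. \]
Fix such a realization. The Gram matrix of the $y_i$ tends to the identity. After applying the Gram--Schmidt procedure, which changes the $y_i$ by $o(1)$ in norm, we may assume that they are orthonormal in $L^2(M_n,\tau_n)$. Let $K$ be their span.

Put $a_i=y_i/(\sqrt m+2)$. For large $n$, the matrices $h_1,h_2$ in the proof of Lemma \ref{lem:complete} are positive and invertible. Let $T$ be the sum of $T_a$ and the map \eqref{eq:complete}. Then $T$ is a UCPT$(n)$-map of full Kraus rank, and
\begin{equation}\label{eq:omegaT}
\omega_K(T)\geq\omega_K(T_a)=\frac{m}{(\sqrt m+2)^2}\geq1-\kappa.
\end{equation}

We claim that, for $n$ large, the inequality
\begin{equation}\label{eq:uniform}
(\tau_n\otimes\tau_N)\Big(\Big|\sum_iy_i\otimes v_i\Big|\Big)\leq\alpha_r\Big(\sum_i\tau_N(v_i^*v_i)\Big)^{1/2}+3\kappa
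\end{equation}
holds simultaneously for all $(N,\tau_N)$ and all contractions $v_1,\dots,v_m\in M_{r,1}(N)$. Indeed, $X_n=\sum_iy_i\otimes v_i$ and $X=\sum_iz_i\otimes v_i$ have norm at most $R=m(\sqrt m+2)$. Choose a polynomial $q$ within $\kappa$ of $\sqrt t$ on $[0,R^2]$. The traces of $q(X_n^*X_n)$ and $q(X^*X)$ are linear combinations of the traces of finitely many words in the $y_i$ and in the $z_i$, respectively. The coefficients are the same in both cases, and they are bounded independently of $N$ and of the $v_i$. So for $n$ large the two traces differ by at most $\kappa$, uniformly. Now \eqref{eq:uniform} follows from Proposition \ref{prop:free}.

Let $\Phi\in\cF_r(n)$ be given by an isometry $v$. Extend $y_1,\dots,y_m$ to an orthonormal basis of $M_n$ and write $v=\sum_{i=1}^{n^2}y_i\otimes v_i$. Each $v_i=(\tau_n\otimes\id)((y_i^*\otimes1)v)$ is a contraction, since the functional $\tau_n(y_i^*\,\cdot\,)$ has norm at most one. We have $\Phi(x)=\sum_{i,j}\tau_N(v_i^*v_j)\,y_i^*xy_j$, whence
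\[ \sigma^2:=\omega_K(\Phi)=\sum_{i=1}^m\tau_N(v_i^*v_i). \]
With $X_n=\sum_{i=1}^my_i\otimes v_i$, inequality \eqref{eq:uniform} gives
\[ \sigma^2=(\tau_n\otimes\tau_N)(v^*X_n)\leq(\tau_n\otimes\tau_N)(|X_n|)\leq\alpha_r\sigma+3\kappa\leq\frac{\alpha_r^2+\sigma^2}2+3\kappa. \]
Thus $\omega_K(\Phi)\leq\alpha_r^2+6\kappa$. By \eqref{eq:test} and \eqref{eq:omegaT}, $\|T-\Phi\|_{\cb}\geq2(1-\alpha_r^2-7\kappa)$.
\end{proof}

The next lemma is the argument of \cite[Theorem 6.1]{HM11}.

\begin{lemma}\label{lem:marginal}
For a UCP$(n)$-map $T$ and a UCP$(l)$-map $R$,
\[ d_{\cb}(T\otimes R,\cF_r(nl))\geq d_{\cb}(T,\cF_r(n)). \]
\end{lemma}

\begin{proof}
The operation $\Psi\mapsto(\id_n\otimes\tau_l)\circ\Psi(\,\cdot\otimes1_l)$ does not increase cb-norms, and it sends $T\otimes R$ to $T$. It maps $\cF_r(nl)$ into $\cF_r(n)$, the ancilla $N$ being replaced by $M_l\otimes N$.
\end{proof}

\begin{theorem}\label{thm:main}
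Let $r\geq1$. With all suprema taken over $n\geq1$ and $T\in\mathrm{UCPT}(n)$, the following three numbers are equal to $2(1-\alpha_r^2)$:
\begin{enumerate}
\item $\sup\ d_{\cb}(T,\cF_r(n))$,
\item $\lim_{d\to\infty}\ \sup\ d_{\cb}(T,\cC_{r,d}(n))$,
\item $\lim_{d\to\infty}\ \sup\ d_{\cb}(T\otimes S_d,\cC_r(nd))$.
\end{enumerate}
In particular, the supremum of the cb-distances from unital channels to the factorizable maps is $2-128/(9\pi^2)$.
\end{theorem}

\begin{proof}
For every $T$ and $d$, Lemmas \ref{lem:marginal} and \ref{lem:absorb} give
\[ d_{\cb}(T,\cF_r(n))\leq d_{\cb}(T\otimes S_d,\cC_r(nd))\leq d_{\cb}(T,\cC_{r,d}(n)). \]
The supremum of the left-hand side is at least $2(1-\alpha_r^2)$, by Proposition \ref{prop:example}. For $d\geq d_0(r,\varepsilon)$, the right-hand side is at most $2(1-\alpha_r^2)+2\varepsilon$, by Proposition \ref{prop:polar} and \eqref{eq:dom}.
\end{proof}

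\begin{rem}
$(i)$ For $r=1$, part (3) bounds the limit in \eqref{eq:HM}. Although that limit need not vanish for factorizable maps, it never exceeds $2-128/(9\pi^2)$.

$(ii)$ By Theorems \ref{thm:birkhoff} and \ref{thm:main} and by \eqref{eq:alpha},
\[ \frac{1}{2(\sqrt r+1)^2}\leq\sup_{n,\,T}\ d_{\cb}(T,\cC_r(n))\leq\frac2{r+1}. \]
So the number of pure qubits needed to implement all unital channels with error $\varepsilon$ is $\log_2(1/\varepsilon)+O(1)$, whether or not a maximally mixed ancilla is available.
\end{rem}

\section{The Birkhoff defect of tensor powers}

For a UCPT$(n)$-map $T$, set
\[ \beta_r(T)=\limsup_{k\to\infty}\ d_{\cb}\big(T^{\otimes k},\cC_r(n^k)\big). \]
The asymptotic quantum Birkhoff conjecture asserted that $\beta_1$ vanishes identically.

\begin{theorem}\label{thm:powers}
The following hold, with suprema taken over all dimensions.
\begin{enumerate}
\item Let $(r_k)$ be a sequence of positive integers. Then $d_{\cb}(T^{\otimes k},\cC_{r_k}(n^k))\to0$ for all $n$ and all UCPT$(n)$-maps $T$ if and only if $r_k\to\infty$.
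\item For every $r\geq1$, the supremum of $\beta_r(T)$ over the unital channels of full Kraus rank is $2(1-\alpha_r^2)$. For $r=1$ it is $2-128/(9\pi^2)$.
\item The supremum of $\beta_1(T)$ over all unital channels is $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:marginal}, the channel $T$ of Proposition \ref{prop:example} satisfies
\begin{equation}\label{eq:allk}
d_{\cb}\big(T^{\otimes k},\cC_r(n^k)\big)\geq2(1-\alpha_r^2)-\varepsilon\qquad\text{for all }k\geq1.
\end{equation}

(1) If $r_k\to\infty$, apply Theorem \ref{thm:birkhoff} to $T^{\otimes k}$. Otherwise $r_k$ takes some value $r$ infinitely often. Since $\alpha_r<1$, inequality \eqref{eq:allk} then provides a counterexample.

(2) The lower bound is \eqref{eq:allk}. For the upper bound, let $n\geq2$ and write $T=\eta S_n+(1-\eta)T'$, where $0<\eta<1$ and $T'$ is a UCPT$(n)$-map. Then
\[ T^{\otimes k}=\sum_{I\subseteq\{1,\dots,k\}}\eta^{|I|}(1-\eta)^{k-|I|}\,T_I, \]
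where $T_I$ acts by $S_n$ on the factors in $I$ and by $T'$ on the others. Given $\varepsilon>0$, use Theorem \ref{thm:main} (3) to choose $j$ such that
\[ d_{\cb}\big(R\otimes S_{n^j},\cC_r(ln^j)\big)\leq2(1-\alpha_r^2)+\varepsilon \]
for all $l$ and all UCPT$(l)$-maps $R$. If $|I|\geq j$, then $T_I$ has the form $R\otimes S_{n^j}$, up to the order of the factors. The total weight of the sets with $|I|<j$ tends to zero as $k\to\infty$. By convexity of $\cC_r(n^k)$, we get $\beta_r(T)\leq2(1-\alpha_r^2)+\varepsilon$.

(3) Theorem \ref{thm:birkhoff} gives $\beta_1(T)\leq1$. For the converse we use the example of \cite{HI}. The $j$th and $(j+1)$st exterior powers of $\C^{2j+1}$ have the same dimension $n$, and we identify both with $\C^n$. Let $b(\zeta)\in M_n$ be exterior multiplication by $\zeta\in\C^{2j+1}$, and let $a_i=(j+1)^{-1/2}b(\delta_i)$. Then $\sum_ia_i^*a_i=\sum_ia_ia_i^*=1$.

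For a unit vector $\zeta$, the operator $b(\zeta)$ is a partial isometry whose support has normalized trace $\lambda=(j+1)/(2j+1)$. So every $x$ in $K=\{b(\zeta):\zeta\in\C^{2j+1}\}$ satisfies $\tau_n(|x|)=\lambda^{1/2}\|x\|_2$. If $u_0\in M_n$ is a contraction and $x=P_K(u_0)$, then $\|x\|_2^2=\tau_n(u_0^*x)\leq\tau_n(|x|)$. Hence
\begin{equation}\label{eq:car}
\|P_K(u_0)\|_2^2\leq\lambda.
\end{equation}

Let $T$ be the UCPT$(n+1)$-map with Kraus operators $a_i\oplus0$ and $0_n\oplus1$. Define an isometry $J\colon\C^n\to(\C^{n+1})^{\otimes k}$ by $J\zeta=\zeta\otimes\delta_{n+1}^{\otimes(k-1)}$. For a map $\Psi$ on $M_{(n+1)^k}$ put $\Psi_0(x)=J^*\Psi(JxJ^*)J$. Then $(T^{\otimes k})_0=T_a$ and $\omega_K(T_a)=1$. If $\Psi(y)=u^*yu$ with $u$ unitary, then $\omega_K(\Psi_0)=\|P_K(J^*uJ)\|_2^2\leq\lambda$, by \eqref{eq:car}. The same bound then holds for every average $\Psi$ of automorphisms. Testing on the symmetry $2(J\otimes1)p_K(J\otimes1)^*-1$ and the vector $(J\otimes1)\xi$, we find
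\[ \|T^{\otimes k}-\Psi\|_{\cb}\geq2(1-\lambda)=\frac{2j}{2j+1} \]
for all $k$. Let $j\to\infty$.
\end{proof}

\section{The case of non-tracial states}

Every faithful state on $M_n$ is the Gibbs state $\varphi_H=\Tr(e^{-H}\,\cdot\,)/\Tr(e^{-H})$ of some self-adjoint matrix $H$. Call a UCP$(n)$-map $T$ \emph{covariant} if it commutes with the automorphisms $x\mapsto e^{itH}xe^{-itH}$, $t\in\R$, and put
\[ \Lambda_H(T)=\|e^{H/2}\,T^*(e^{-H})\,e^{H/2}\|. \]
Then $\Lambda_H(T)\geq1$, with equality exactly when $T$ preserves $\varphi_H$. The covariant maps with $\Lambda_H(T)=1$ are the $\varphi_H$-preserving Markov maps of \cite{AD}. In quantum thermodynamics they are called enhanced thermal operations \cite{CSHO}.

\begin{defi}
Let $\cT_r(H)$ be the set of maps of the form
\[ x\mapsto(\id_n\otimes\varphi_{H'})\big(v^*(x\otimes1)v\big), \]
where $H'\in M_l$ is self-adjoint, $l\geq1$ is arbitrary, and $v\in M_{r,1}(M_n\otimes M_l)$ is an isometry whose entries commute with $L=H\otimes1+1\otimes H'$.
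\end{defi}

The members of $\cT_1(H)$ are the thermal operations, and they are factorizable with respect to $\varphi_H$. Their closure does not contain all Markov maps, and the difference is visible even on the level of state transitions \cite{DDH}. Passing from $\cT_1(H)$ to $\cT_r(H)$ amounts to supplying $\log_2r$ pure qubits with trivial Hamiltonian, that is, $\log_2r$ bits of work.

\begin{lemma}\label{lem:thermal}
The set $\cT_r(H)$ is convex, and each of its members $\Phi$ is covariant with $\Lambda_H(\Phi)\leq r$. Moreover, $\cT_r(0)\subseteq\cF_r(n)$.
\end{lemma}

\begin{proof}
To form a convex combination with weights $\lambda_j>0$, add constants to the matrices $H_j'$ so that $\Tr(e^{-H_j'})=\lambda_j$, and take direct sums. Covariance holds because the entries of $v$ commute with $L$, and $\varphi_{H'}$ is invariant under conjugation by $e^{itH'}$. We also have $ve^{-L}v^*\leq e^{-L}\otimes1_r$. Taking the partial trace over $M_l\otimes M_r$ gives $\Phi^*(e^{-H})\leq re^{-H}$. Finally, if $H=0$, the entries of $v$ lie in $M_n\otimes N$, where $N$ is the commutant of $H'$, and $\varphi_{H'}$ is a faithful trace on $N$.
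\end{proof}

\begin{theorem}\label{thm:thermal}
Let $T$ be a covariant UCP$(n)$-map, let $r\geq1$ and let $\varepsilon>0$.
\begin{enumerate}
\item There is $\Phi\in\cT_r(H)$ such that $\Phi\geq\big(\frac{r}{r+\Lambda_H(T)}-\varepsilon\big)T$.
\item If $T$ preserves $\varphi_H$, there is $\Phi\in\cT_r(H)$ such that $\Phi\geq(\alpha_r^2-\varepsilon)T$.
\end{enumerate}
The supremum of $d_{\cb}(T,\cT_r(H))$ over all $n$, all $H$ and all $\varphi_H$-preserving Markov maps $T$ is $2(1-\alpha_r^2)$.
\end{theorem}

\begin{proof}
Decompose each Kraus operator of $T$ into eigenvectors of $[H,\cdot\,]$. Averaging the covariance relation over $t$ removes the cross terms. So $T=T_a$, where $[H,a_i]=\omega_ia_i$ with $\omega_i\in\R$. Since $a_ie^{-H/2}=e^{\omega_i/2}e^{-H/2}a_i$,
\begin{equation}\label{eq:weighted}
\Big\|\sum_ie^{\omega_i}a_ia_i^*\Big\|=\Lambda_H(T)=:\Lambda.
\end{equation}

Fix $0<\kappa<1$. Taking a large box in the subgroup of $\R$ generated by the $\omega_i$, we find finite nonempty sets $\Gamma_0\subseteq\Gamma\subset\R$ with $|\Gamma_0|\geq(1-\kappa)|\Gamma|$ and $\Gamma_0-\omega_i\subseteq\Gamma$ for all $i$. For $D$ large there are integers $D_E$, $E\in\Gamma$, such that
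\[ De^E\leq D_E\leq(1+\kappa)De^E. \]
Let $H'$ have the eigenvalues $E\in\Gamma$, with multiplicities $D_E$, spectral projections $p_E$, and orthonormal eigenvectors $\zeta_{E,j}$. The projection $p=\sum_{E\in\Gamma_0}p_E$ satisfies $\varphi_{H'}(p)\geq(1-\kappa)/(1+\kappa)$.

Consider the tuple $b$ consisting of the operators
\[ D_{E-\omega_i}^{-1/2}\ a_i\otimes\zeta_{E-\omega_i,j'}\,\zeta_{E,j}^*,\qquad E\in\Gamma_0,\quad j\leq D_E,\quad j'\leq D_{E-\omega_i}, \]
for all $i$. They lie in the commutant $\cA$ of $L=H\otimes1+1\otimes H'$, which is block diagonal in a suitable basis. We have $T_b(x\otimes1)=T(x)\otimes p$. By \eqref{eq:weighted},
\[ T_b^*(1)=\sum_i\sum_{E\in\Gamma_0}\frac{D_E}{D_{E-\omega_i}}\,a_ia_i^*\otimes p_{E-\omega_i}\leq(1+\kappa)\Lambda\,1. \]
Hence $\tn{(1+\kappa)^{-1/2}b}_\Lambda\leq1$.

Propositions \ref{prop:explicit} and \ref{prop:polar} now give $d\geq1$ and $\Psi\in\cC_{r,d}(\cA)$ with $\Psi\geq c\,(1+\kappa)^{-1}T_b$. Here $c=r/(r+\Lambda)$ in case (1), and $c=\alpha_r^2-\kappa$ in case (2), for $\kappa$ small. Put
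\[ \Phi(x)=(\id_n\otimes\varphi_{H'})\big(\Psi(x\otimes1)\big). \]
This is a convex combination of members of $\cT_r(H)$, each with bath Hamiltonian $H'\otimes1_d$. So $\Phi\in\cT_r(H)$, and
\[ \Phi\geq c\,\frac{1-\kappa}{(1+\kappa)^2}\,T. \]
Taking $\kappa$ small proves (1) and (2). In the last assertion, the upper bound follows from (2) and \eqref{eq:dom}. The lower bound follows from Proposition \ref{prop:example} and the inclusion $\cT_r(0)\subseteq\cF_r(n)$.
\end{proof}

\begin{cor}
Let $T$ be a covariant UCP$(n)$-map and let $0<\varepsilon\leq1$. Denote by $r_\varepsilon(T)$ the least $r$ with $d_{\cb}(T,\cT_r(H))<\varepsilon$. Denote by $\Lambda^\varepsilon(T)$ the infimum of $\Lambda_H(T')$ over the covariant UCP$(n)$-maps $T'$ with $\|T-T'\|_{\cb}<\varepsilon$. Then
\[ \Lambda^\varepsilon(T)\leq r_\varepsilon(T)\leq\frac4\varepsilon\,\Lambda^{\varepsilon/2}(T). \]
\end{cor}

\begin{proof}
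The first inequality follows from Lemma \ref{lem:thermal}. For the second, let $T'$ be a covariant UCP$(n)$-map with $\|T-T'\|_{\cb}<\varepsilon/2$. Put $\Lambda=\Lambda_H(T')$ and $r=\lceil(4/\varepsilon-1)\Lambda\rceil$. Then $r\leq4\Lambda/\varepsilon$, because $\Lambda\geq1$. By Theorem \ref{thm:thermal} (1) and \eqref{eq:dom},
\[ d_{\cb}(T',\cT_r(H))\leq\frac{2\Lambda}{r+\Lambda}\leq\frac\varepsilon2. \]
Hence $r_\varepsilon(T)\leq r$, and we take the infimum over $T'$.
\end{proof}

\end{document}
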